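\documentclass[11pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\title[A short proof of Hopf integrability]{A short proof of Hopf integrability for conformally symplectic systems without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This note gives an elementary proof of the main theorem of Arnaud, Su and Zavidovique \cite[Theorem~1]{ASZ}: when the conformally symplectic flow of a Tonelli Hamiltonian on $T^*\T^d$ is free of conjugate points, its global attractor is a Lipschitz Lagrangian graph.

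We show directly that the orbits of the attractor minimize the discounted action over their whole past. The graph property then comes from Taylor's formula. Apart from basic facts on differential equations and the Legendre transform, we need only the inverse function theorem, Ascoli's theorem and the surjectivity of a self-map of a closed manifold that is homotopic to the identity. The argument also applies with any closed manifold in place of the torus.

\subsection*{History of the problem}
For a Riemannian torus without conjugate points, Heber \cite{Heber} foliated the unit tangent bundle by invariant Lipschitz graphs, and Burago and Ivanov \cite{BI} showed that the metric is flat, as E.~Hopf had conjectured. Heber's theorem was extended to Tonelli Hamiltonians in \cite{AABZ}.

In the presence of friction, one expects a single invariant graph instead of a foliation. Agrachev \cite{Agrachev} constructed an invariant $C^1$ Lagrangian graph for mechanical systems whose curvature is small compared with the friction. For general Tonelli Hamiltonians, Mar\`o and Sorrentino \cite{MS} proved that there is a global attractor and that it contains an Aubry set, which is a Lipschitz graph over a part of the base. The theorem of \cite{ASZ} is the dissipative counterpart of \cite{AABZ}.

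The proof in \cite{ASZ} first obtains, as in \cite{AABZ}, the uniqueness of the extremal between two points of $\R^d$. This uses the existence and regularity theory of minimizers, a modification of the Lagrangian at infinity and the mountain pass lemma in $H^1$. The images of the fibers are then graphs. Their slopes are bounded by estimates of Green bundle type, limit graphs are extracted, and these limits are shown to be periodic, exact, unique and equal to the attractor. The proof below keeps one intermediate statement, that extremals are minimizing, but gets it by lifting curves through a map between finite dimensional spaces. It uses no existence theorem for minimizers, no critical point theory, no slope estimate and no limit of graphs.

Its ingredients have the following origins. Fields of extremals are due to Weierstrass and Hilbert (see \cite[Chapter~6]{GH}). Lifting curves through a local diffeomorphism goes back to Hadamard \cite{Hadamard}; see \cite{CFH} for recent applications to exponential maps. The point here is that the Weierstrass inequality itself provides the compactness needed for lifting. The use of the energy identity \eqref{Eenergy} for a priori bounds is taken from \cite{ASZ}, as is the remark that changing a curve in the remote past costs little action. The two-sided quadratic estimate that ends the proof is Fathi's argument \cite{Fathi} for the regularity of solutions of the Hamilton-Jacobi equation. All these arguments are given in full.

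\subsection*{Setting and main results}
Let $M$ be a closed connected manifold and $\pi:T^*M\to M$ the projection. Given a $C^2$ function $H:T^*M\to\R$ and $\alpha>0$, the conformal Hamiltonian vector field $X_H^\alpha$ reads, in canonical coordinates,
\begin{equation}\label{Eflow}
\dot q=\partial_pH(q,p),\qquad \dot p=-\partial_qH(q,p)-\alpha p.
\end{equation}
Its local flow $(\varphi_t)$ is of class $C^1$.

\begin{definition}[\cite{ASZ}]
One calls $X_H^\alpha$ {\sl Hopf integrable} when it has a global attractor which is a Lipschitz Lagrangian graph, that is, the graph of a closed Lipschitz $1$-form on $M$.
\end{definition}

\begin{theorem}[Arnaud, Su, Zavidovique]\label{ThHopf}
If $H$ is a Tonelli Hamiltonian on $T^*\T^d$, $\alpha>0$, and $(\varphi_t)$ is without conjugate points, then $X_H^\alpha$ is Hopf integrable. More precisely, the global attractor is the graph of $Du$, where $u$ is a $C^{1,1}$ solution of
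\begin{equation}\label{EHJ}
\alpha u(q)+H\big(q,Du(q)\big)=0.
\end{equation}
\end{theorem}

In \cite{ASZ} this is stated and proved for the torus only. Our proof yields the general case after minor changes.

\begin{theorem}\label{ThManifold}
Theorem \ref{ThHopf} remains true when $\T^d$ is replaced by any closed connected manifold $M$.
\end{theorem}

\subsection{Notations}
\begin{itemize}
\item The vertical subspace at $x\in T^*M$ is $V(x)=\ker D\pi(x)$.
\item The Lagrangian of a Tonelli Hamiltonian $H$ is $L(q,v)=\max_p\big(p\cdot v-H(q,p)\big)$.
\item For $-\infty\leq a\leq b<+\infty$, the {\sl action} of a Lipschitz curve $\gamma$ is
$$\A_a^b(\gamma)=\int_a^b e^{\alpha t}L\big(\gamma(t),\dot\gamma(t)\big)\,dt.$$
Lipschitz always means globally Lipschitz, so the integral converges when $a=-\infty$. A translation of time multiplies all actions by the same positive number.
\item An {\sl extremal} is the projection $c(t)$ of a solution $\big(c(t),p(t)\big)$ of \eqref{Eflow}.
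\end{itemize}

\subsection{Some definitions}
We use the same notions as \cite{ASZ}.

\begin{definition}
A {\sl Tonelli} Hamiltonian is a $C^2$ function $H$ such that $\partial^2_{pp}H$ is everywhere positive definite and $H(q,p)/\|p\|\to+\infty$ as $\|p\|\to\infty$.
\end{definition}

\begin{definition}
The flow is {\sl without conjugate points} if $D\varphi_t(x)V(x)\cap V\big(\varphi_t(x)\big)=\{0\}$ whenever $t\neq0$ and $\varphi_t(x)$ is defined.
\end{definition}

\begin{definition}
Suppose that $\varphi_t$ is everywhere defined for $t\geq0$. A non-empty compact set $\K$ is the {\sl global attractor} if every orbit meets every neighborhood of $\K$, and if $\K=\bigcap_{t>0}\varphi_t(U)$ for an open set $U\supset\K$ that satisfies $\varphi_t(\overline U)\subset U$ for all $t>0$.
\end{definition}

\subsection{Reminders on the discounted action}
From now on $H$ is Tonelli. Then $L$ is $C^2$ and superlinear, and
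\begin{equation}\label{EFenchel}
p\cdot v-H(q,p)\leq L(q,v).
\end{equation}
Equality holds for $v=\partial_pH(q,p)$, and in this case $\partial_vL(q,v)=p$ and $\partial_qL(q,v)=-\partial_qH(q,p)$.

Subtracting a constant from $H$ leaves the flow unchanged and shifts the solutions of \eqref{EHJ} by a constant. We may therefore assume throughout that
$$H(\cdot,0)\leq0,\qquad\text{and hence}\qquad L\geq0.$$

Let $(c,p)$ be a solution of \eqref{Eflow}. Then $\frac{d}{dt}H(c,p)=-\alpha\,p\cdot\dot c=-\alpha\big(H(c,p)+L(c,\dot c)\big)$, which integrates to the {\sl energy identity}
\begin{equation}\label{Eenergy}
\Big[e^{\alpha t}H\big(c(t),p(t)\big)\Big]_a^b=-\alpha\,\A_a^b(c).
\end{equation}
In coordinates we also have $p=\partial_vL(c,\dot c)$ and $\frac{d}{dt}(e^{\alpha t}p)=e^{\alpha t}\partial_qL(c,\dot c)$. For every $C^1$ map $w:[a,b]\to\R^d$, this gives the {\sl first variation formula}
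\begin{equation}\label{Evariation}
\int_a^be^{\alpha t}\big(\partial_qL(c,\dot c)\cdot w+\partial_vL(c,\dot c)\cdot\dot w\big)\,dt=\Big[e^{\alpha t}p(t)\cdot w(t)\Big]_a^b.
\end{equation}

\subsection{Structure of the article}
Section \ref{Sattractor} constructs the attractor and shows that it meets every fiber. Section \ref{Sproof} contains the proof of Theorem \ref{ThHopf}, followed by an addendum proving Theorem \ref{ThManifold}.

\section{The attractor}\label{Sattractor}

Conjugate points play no role in this section. The existence of the attractor is known \cite{MS,ASZ}; we include the few lines that prove it.

\begin{prop}\label{Pattractor}
The flow is defined for all $t\geq0$ and has a global attractor $\K$. The orbit of a point of $\K$ is defined on $\R$ and stays in $\K$. Moreover $\pi(\K)=M$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pattractor}]
By \eqref{Eenergy} and $L\geq0$, we have $H\big(\varphi_t(x)\big)\leq e^{-\alpha t}H(x)$ for $t\geq0$. The sublevel sets of $H$ are compact, so orbits exist for all positive times. The same inequality shows that every orbit enters $U=\{H<1\}$, and that $\varphi_t(\overline U)\subset U$ for $t>0$. The compact sets $\varphi_t(\overline U)$ thus decrease to
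$$\K=\bigcap_{t>0}\varphi_t(\overline U)=\bigcap_{t>0}\varphi_t(U).$$
Any neighborhood of $\K$ contains one of them, so it is met by every orbit. For $s\geq0$ the map $\varphi_s$ is injective, hence $\varphi_s(\K)=\bigcap_{t>0}\varphi_{s+t}(U)=\K$. This gives the second assertion.

The map $q\mapsto\pi\circ\varphi_t(q,0)$ is homotopic to the identity of $M$. It has degree $1$ modulo $2$ and is therefore onto. As $U$ contains the zero section, each fiber meets all the sets $\varphi_t(\overline U)$, and by compactness it meets $\K$. In particular $\K\neq\emptyset$, and $\K$ is the global attractor.
\end{proof}

\section{Proof of Theorem \ref{ThHopf}}\label{Sproof}

We assume that there are no conjugate points. We pull $H$, $L$, $\varphi_t$ and $\K$ back to $\R^d\times\R^d$ and keep their names. There are three steps:
\begin{itemize}
\item extremals minimize the action on bounded time intervals (Proposition \ref{Pfinite}); only this step uses the hypothesis directly;
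\item extremals that come from $\K$ minimize it on half-lines $(-\infty,b]$, with no constraint on the position at $-\infty$ (Proposition \ref{Pinfinite});
\item at each point of $\K$, the minimal action has a first order expansion with a uniform quadratic remainder (Proposition \ref{Pquadratic}).
\end{itemize}

We start with the family of extremals issued from a point $q_0\in\R^d$. For $t\geq0$ and $\xi\in\R^d$, put
$$\big(Q(t,\xi),P(t,\xi)\big)=\varphi_t(q_0,\xi),\qquad S(t,\xi)=\A_0^t\big(Q(\cdot,\xi)\big).$$
The maps $Q$, $P$ and $\partial_tQ=\partial_pH(Q,P)$ are $C^1$, and so is $S$. Since $L\geq0$, the function $S$ is non-decreasing in $t$.

\begin{lemma}\label{Lfield}
The following properties hold.
\begin{enumerate}
\item[(i)] The map $F(t,\xi)=\big(t,Q(t,\xi)\big)$ is a local $C^1$ diffeomorphism on $(0,+\infty)\times\R^d$.
\item[(ii)] $dS=e^{\alpha t}\big(P\cdot dQ-H(Q,P)\,dt\big)$.
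\item[(iii)] For every $C$, the set $\{\xi\ ;\ S(1,\xi)\leq C\}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lfield}]
(i) The absence of conjugate points says that $\partial_\xi Q$ is invertible for $t>0$.

(ii) Differentiate $S$ under the integral sign and apply \eqref{Evariation} to $w=\partial_{\xi_i}Q(\cdot,\xi)$, which vanishes at time $0$. This gives $\partial_{\xi_i}S=e^{\alpha t}P\cdot\partial_{\xi_i}Q$. The equality case of \eqref{EFenchel} gives $\partial_tS=e^{\alpha t}\big(P\cdot\partial_tQ-H(Q,P)\big)$.

(iii) If $S(1,\xi)\leq C$, then $L(Q,\partial_tQ)\leq C$ at some time $s\in[0,1]$. By superlinearity and periodicity, the velocity at that time is bounded in terms of $C$, and so is the momentum $P=\partial_vL(Q,\partial_tQ)$. Hence $H\big(\varphi_s(q_0,\xi)\big)\leq C'$, where $C'\geq0$ does not depend on $\xi$. By \eqref{Eenergy},
$$H(q_0,\xi)=e^{\alpha s}H\big(\varphi_s(q_0,\xi)\big)+\alpha S(s,\xi)\leq e^\alpha C'+\alpha C,$$
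which bounds $\xi$.
\end{proof}

\begin{prop}\label{Pfinite}
Let $c:\R\to\R^d$ be an extremal and let $a<b$. If $\gamma:[a,b]\to\R^d$ is Lipschitz and agrees with $c$ at $a$ and $b$, then $\A_a^b(c)\leq\A_a^b(\gamma)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pfinite}]
Translate time so that $a=1$, and take $q_0=c(0)$ in Lemma \ref{Lfield}. Then $c=Q(\cdot,p_0)$ on $[0,+\infty)$ for some $p_0$. By a {\sl lift} of a Lipschitz curve $\eta:[1,b]\to\R^d$ we mean a continuous map $\zeta:[1,b]\to\R^d$ such that
$$Q\big(t,\zeta(t)\big)=\eta(t)\quad\text{for all }t\in[1,b],\qquad \zeta(1)=\zeta(b)=p_0.$$
By (i), a lift is Lipschitz and satisfies almost everywhere
\begin{equation}\label{Elift}
\dot\zeta=\partial_\xi Q(t,\zeta)^{-1}\big(\dot\eta-\partial_tQ(t,\zeta)\big).
\end{equation}
By (ii) and \eqref{EFenchel}, writing $P$ for $P\big(s,\zeta(s)\big)$, we have for all $t\in[1,b]$ the Weierstrass inequality
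\begin{equation}\label{EWeierstrass}
S\big(t,\zeta(t)\big)-S(1,p_0)=\int_1^te^{\alpha s}\big(P\cdot\dot\eta-H(\eta,P)\big)\,ds\leq\A_1^t(\eta).
\end{equation}
For $t=b$ the left-hand side is $\A_1^b(c)$. So it is enough to prove that $\gamma$ has a lift.

For $\sigma\in[0,1]$, the curves $\gamma_\sigma=(1-\sigma)c+\sigma\gamma$ on $[1,b]$ have the same endpoints and a common Lipschitz constant. Let $J$ be the set of those $\sigma$ for which $\gamma_\sigma$ has a lift. It contains $0$, with $\zeta\equiv p_0$. We show that $J$ is open and closed in $[0,1]$, so that $1\in J$.

{\sl $J$ is open.} Let $\zeta$ be a lift of $\gamma_\sigma$. Since $F$ preserves $t$, it is injective on the graph of $\zeta$, which is compact. It is then injective on a neighborhood of this graph: otherwise, pairs of distinct points with the same image would accumulate at a single point of the graph, contradicting (i). Thus $F$ maps an open neighborhood of the graph of $\zeta$ diffeomorphically onto an open neighborhood $W$ of the graph of $\gamma_\sigma$. Call $G$ the inverse map. For $\sigma'$ near $\sigma$, the graph of $\gamma_{\sigma'}$ lies in $W$, and we define $\zeta'$ by $\big(t,\zeta'(t)\big)=G\big(t,\gamma_{\sigma'}(t)\big)$. As $\gamma_{\sigma'}$ and $\gamma_\sigma$ agree at $1$ and $b$, so do $\zeta'$ and $\zeta$. Hence $\zeta'$ is a lift of $\gamma_{\sigma'}$.

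{\sl $J$ is closed.} If $\zeta$ is a lift of any of the curves $\gamma_\sigma$, then \eqref{EWeierstrass} and $L\geq0$ give, for all $t\in[1,b]$,
$$S\big(1,\zeta(t)\big)\leq S\big(t,\zeta(t)\big)\leq S(1,p_0)+\sup_{\sigma\in[0,1]}\A_1^b(\gamma_\sigma)<+\infty.$$
By (iii), all these lifts take their values in one compact ball. By \eqref{Elift}, they have a common Lipschitz constant. If $\sigma_n\in J$ tends to $\sigma$, Ascoli's theorem provides a uniformly convergent subsequence of lifts of the $\gamma_{\sigma_n}$, and its limit is a lift of $\gamma_\sigma$.
\end{proof}

We turn to the second step. By Proposition \ref{Pattractor}, the orbit of a point of $\K$ projects to an extremal that is defined on $\R$ and is $R$-Lipschitz, where $R=\max_\K\|\partial_pH\|$.

\begin{prop}\label{Pinfinite}
Let $c$ be the projection of an orbit in $\K$ and let $b\in\R$. If $\gamma:(-\infty,b]\to\R^d$ is Lipschitz and $\gamma(b)=c(b)$, then $\A_{-\infty}^b(c)\leq\A_{-\infty}^b(\gamma)$.
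\end{prop}

\begin{proof}[Proof of Proposition \ref{Pinfinite}]
We may assume that $b=0$. Let $\ell$ be a Lipschitz constant for both $c$ and $\gamma$. For $T>0$ we have $\|c(-2T)-\gamma(-T)\|\leq3\ell T$, because $c(0)=\gamma(0)$. Consider the curve that goes from $c(-2T)$ to $\gamma(-T)$ with constant velocity during $[-2T,-T]$, and then follows $\gamma$. Comparing it with $c$ by Proposition \ref{Pfinite}, we get
$$\A_{-2T}^0(c)\leq\frac{e^{-\alpha T}}{\alpha}\max_{q,\ \|v\|\leq3\ell}L(q,v)+\A_{-T}^0(\gamma).$$
It remains to let $T\to+\infty$.
\end{proof}

For the third step, we introduce the finite and $\Z^d$-periodic function
$$u(q)=\inf\big\{\A_{-\infty}^0(\gamma)\ ;\ \gamma:(-\infty,0]\to\R^d\text{ Lipschitz},\ \gamma(0)=q\big\}.$$

\begin{prop}\label{Pquadratic}
There is a constant $C$ such that, for all $(q,p)\in\K$ and $\|h\|\leq1$,
\begin{equation}\label{Equadratic}
\big|u(q+h)-u(q)-p\cdot h\big|\leq C\|h\|^2.
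\end{equation}
Moreover $\alpha u(q)+H(q,p)=0$ for all $(q,p)\in\K$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pquadratic}]
Let $c(t)=\pi\circ\varphi_t(q,p)$. Proposition \ref{Pinfinite} with $b=0$ gives $u(q)=\A_{-\infty}^0(c)$. As $H$ is bounded on $\K$, the last assertion follows by letting $a\to-\infty$ in \eqref{Eenergy}.

Put $w(t)=\max(1-|t|,0)\,h$, so that $\|w\|$ and $\|\dot w\|$ are at most $\|h\|$. The second derivatives of $L$ are bounded on $\{\|v\|\leq R+1\}$. Taylor's formula and \eqref{Evariation}, applied on $[-1,0]$ and on $[0,1]$, therefore give a constant $C$, independent of $(q,p)$ and $h$, such that
\begin{align}
\A_{-\infty}^0(c+w)&\leq u(q)+p\cdot h+C\|h\|^2,\label{Epast}\\
\A_0^1(c+w)&\leq\A_0^1(c)-p\cdot h+C\|h\|^2.\label{Efuture}
\end{align}
Since $(c+w)(0)=q+h$, inequality \eqref{Epast} yields $u(q+h)\leq u(q)+p\cdot h+C\|h\|^2$.

Next, take any Lipschitz curve on $(-\infty,0]$ that ends at $q+h$, and extend it by $c+w$ on $[0,1]$. The extended curve ends at $c(1)$. Applying Proposition \ref{Pinfinite} with $b=1$ and taking the infimum over all such curves, we obtain
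$$u(q)+\A_0^1(c)=\A_{-\infty}^1(c)\leq u(q+h)+\A_0^1(c+w).$$
Together with \eqref{Efuture}, this yields $u(q+h)\geq u(q)+p\cdot h-C\|h\|^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThHopf}]
If $(q,p)\in\K$, then \eqref{Equadratic} shows that $u$ is differentiable at $q$ and that $p=Du(q)$. Since $\K$ meets every fiber by Proposition \ref{Pattractor}, the function $u$ is differentiable everywhere and $\K$ is the graph of $Du$. Equation \eqref{EHJ} is then the last assertion of Proposition \ref{Pquadratic}.

Finally, set $E(q,h)=u(q+h)-u(q)-Du(q)\cdot h$. For $\|k\|=\|h\|\leq\frac12$, three applications of \eqref{Equadratic} give
$$\big(Du(q+h)-Du(q)\big)\cdot k=E(q,h+k)-E(q,h)-E(q+h,k)\leq6C\|h\|^2.$$
Hence $\|Du(q+h)-Du(q)\|\leq6C\|h\|$. So $u$ is $C^{1,1}$, and the global attractor is the graph of the exact Lipschitz $1$-form $Du$ on $\T^d$.
\end{proof}

\subsection{Addendum}
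The translations of $\Z^d$ were never used to build a comparison curve. This is why the proof extends to other manifolds.

\begin{proof}[Proof of Theorem \ref{ThManifold}]
Proposition \ref{Pattractor} was proved for any $M$. Choose a Riemannian metric on $M$ and pull everything back to the universal cover $\widetilde M$. The bounds that came from periodicity now come from the compactness of $M$. Formula \eqref{Evariation} says that the derivative of the action along a variation of an extremal, with variation field $w$, equals $[e^{\alpha t}p\cdot w]_a^b$. This holds on $\widetilde M$, as one sees by cutting the extremal into pieces contained in charts. So Lemma \ref{Lfield} holds with the same proof, $\xi$ ranging over $T^*_{q_0}\widetilde M$. The affine structure of $\R^d$ was used in three other places.

\begin{itemize}
\item Proposition \ref{Pfinite} requires a homotopy $(\gamma_\sigma)$ from $c$ to $\gamma$, with fixed endpoints and a common Lipschitz constant. As $\widetilde M$ is simply connected, $c$ and $\gamma$ are linked by a finite chain of curves with the same endpoints, in which the uniform distance between consecutive curves is less than the injectivity radius. By approximation, the intermediate curves can be taken to be Lipschitz broken geodesics. We join consecutive curves $\eta_0,\eta_1$ by $\eta_\sigma(t)=\exp_{\eta_0(t)}\big(\sigma\exp_{\eta_0(t)}^{-1}\eta_1(t)\big)$, and concatenate these finitely many homotopies.

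\item In Proposition \ref{Pinfinite}, the segment from $c(-2T)$ to $\gamma(-T)$ is replaced by a minimizing geodesic. Its speed is again at most $3\ell$.

\item For Proposition \ref{Pquadratic}, take a chart of $\widetilde M$ with image $\R^d$, centered at an arbitrary point. Since speeds are bounded on $\K$, there is $\delta>0$ such that the projections $c$ of orbits in $\K$ with $\|c(0)\|\leq1$ stay in $\{\|q\|\leq2\}$ for $|t|\leq\delta$. Using $w(t)=\max(1-|t|/\delta,0)\,h$ and $b=\delta$, the same proof gives the conclusions of Proposition \ref{Pquadratic} for all $(q,p)\in\K$ with $\|q\|\leq1$. As before, it follows that $\K$ is the graph of $Du$ over the unit ball of the chart, that $Du$ is Lipschitz there, and that \eqref{EHJ} holds.
\end{itemize}

The function $u$ is invariant under deck transformations, so it descends to $M$. Its differential is locally Lipschitz, hence Lipschitz because $M$ is compact.
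\end{proof}

\end{document}
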